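\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Monotonicity of total isoperimetric profiles]{An elementary proof of the monotonicity\\ of total isoperimetric profiles\\ along parallel bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fattah, Ftouhi, and Saracco proved that the parallel bodies of a planar convex body, rescaled to a common area, have non-increasing total isoperimetric profiles, and they determined when equality occurs. We give a short proof of their theorem, equality cases included, based on Steiner's formulas and the Brunn--Minkowski inequality. It requires no existence, regularity, or classification result for isoperimetric sets, and no convexity or differentiability of the profile. Their reparametrization law follows from the same argument.
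\end{abstract}

\maketitle

\section{Introduction}

Let \(B\) be the closed unit disk, and fix a convex body \(K\subset\R^2\) (compact, convex, with interior points) of inradius \(r_0\). Its \emph{parallel bodies} are
\[
K_t=
\begin{cases}
\{\,y: y+|t|B\subset K\,\}, &\text{if } t<0,\\
K\oplus tB, &\text{if } t\ge0,
\end{cases}
\]
where \(\oplus\) is Minkowski addition. For \(t>-r_0\), we bring them back to the area of \(K\) by setting \(\widetilde K_t=(|K|/|K_t|)^{1/2}K_t\). The \emph{total isoperimetric profile} of a convex body \(L\) is
\[
J(v;L)=\inf\{\,\Per(E): E\subset L,\ |E|=v\,\},\qquad v\in[0,|L|],
\]
where \(E\) ranges over measurable sets and \(\Per\) is the De Giorgi perimeter in the whole plane.

As \(t\) grows, the inradius of \(\widetilde K_t\) does not decrease~\cite{Mat78}, while its perimeter~\cite{DL19,RS22} and its Cheeger constant~\cite{Fto25} do not increase. Fattah, Ftouhi, and Saracco~\cite[Thm.~3.3]{FFS26} unified these facts by showing that \(t\mapsto J(v;\widetilde K_t)\) is non-increasing for each \(v\), and they found all cases of equality. Their result is restated here as Theorem~\ref{thm:main}.

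Their proof, the only one we know of, has two main inputs. One is the theory of Leonardi and Saracco~\cite{LS22}. It supplies the minimizers of the isoperimetric and prescribed curvature problems, the Legendre duality between the two, the convexity and \(\mathrm C^1\) properties of the profile, and the identification of its derivative with a curvature. The other is Ftouhi's comparison of the areas of inner parallel bodies~\cite{Fto25}. This is proved from Matheron's inequality and its equality case~\cite{Mat78}, the concavity of the perimeter of inner parallel bodies, and a smoothing argument.

\smallskip
The purpose of this paper is to prove the theorem without quoting either input. We retain from~\cite{Fto25,FFS26} the idea of comparing two bodies through the areas of their inner parallel bodies, and we make two simplifications.

First, the theory of minimizers is replaced by the inequality
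\begin{equation}\label{eq:intro}
|E\setminus L_{-r}|\le\int_0^r\bigl(\Per(E)-2\pi x\bigr)_+\,\mathrm dx,
\end{equation}
valid for \emph{every} \(E\subset L\) of finite perimeter. For convex \(E\) this is the classical estimate by inner parallel curves, see Bol~\cite{Bol41} and Sz.-Nagy~\cite{SzN59}. It passes to arbitrary sets because its right-hand side is superadditive in \(\Per(E)\). A matching competitor comes from the intermediate value theorem. The competitors are the familiar ones of~\cite{Bes52,SZ97}, and the resulting expression for \(J\) is the duality formula of~\cite{LS22} for convex bodies; our point is how little is needed to reach it.

Second, we measure the depth of an inner parallel body as a function of its area. The comparisons of inradii and of inner areas, with their strict forms, then both reduce to the monotonicity of the derivative of one convex function, see~\eqref{eq:depth}. This function is, up to scale, the inverse of \(t\mapsto|K_t|^{1/2}\). The concavity of the latter is classical, and so is its link with the isoperimetric quotient; compare~\cite{Cra21,RS22} and~\cite[Sect.~4.4.3]{FFS26}.

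\smallskip
Section~\ref{sec:prelim} lists the textbook facts that we use and derives the basic properties of parallel bodies. Section~\ref{sec:mono} proves the monotonicity theorem. Section~\ref{sec:law} obtains the other main result of~\cite{FFS26}, the reparametrization law, as a by-product.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
We write \(a_+=\max\{a,0\}\) and
\[
\psi(t)=\left(\frac{|K_t|}{|K|}\right)^{1/2}\quad(t\ge-r_0),
\qquad
r_t=\inr(\widetilde K_t)\quad(t>-r_0),
\]
where \(\inr\) is the inradius. Thus \(\widetilde K_t=K_t/\psi(t)\). Two convex bodies are \emph{homothetic} if they differ by a positive dilation and a translation. As in~\cite{FFS26}, we describe \emph{tangential bodies} as the convex bodies \(L\) that are homothetic to \(L_{-x}\) for all \(0\le x<\inr(L)\); see~\cite[Lem.~3.1.14]{Sch14} for the equivalence with the usual definition. The equality cases are governed by
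\[
\tau_K=\inf\{\,t>-r_0: K_t\text{ is not a tangential body}\,\},
\qquad \inf\emptyset=+\infty.
\]

\subsection{Preliminaries}
We use the isoperimetric inequality \(\Per(E)\ge2\sqrt{\pi|E|}\), the intermediate value theorem, and the following standard facts.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{it:basic} Area is Hausdorff continuous on non-empty compact convex sets. On convex bodies, perimeter is Hausdorff continuous and monotone under inclusion. The perimeter of the convex hull of a closed planar curve is at most the length of the curve.

\item \emph{Steiner's formulas}~\cite[Sect.~4.2]{Sch14}. For a convex body \(C\) and \(r>0\),
\[
|C\oplus rB|=|C|+r\Per(C)+\pi r^2,\qquad \Per(C\oplus rB)=\Per(C)+2\pi r.
\]
They also hold for a segment or a point, with twice its length in place of \(\Per(C)\). In all cases, \(F=C\oplus rB\) satisfies
\begin{equation}\label{eq:steiner}
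\Per(F)=\frac{|F|-|C|}{r}+\pi r.
\end{equation}

\item \emph{The coarea formula} for the distance from the boundary of a convex body \(C\):
\begin{equation}\label{eq:coarea}
|C|-|C_{-r}|=\int_0^r\Per(C_{-x})\,\mathrm dx,\qquad r>0.
\end{equation}
For \(x\ge\inr(C)\), the set \(C_{-x}\) is negligible and the integrand is zero.

\item\label{it:BM} \emph{The Brunn--Minkowski inequality}~\cite[Thm.~7.1.1]{Sch14}. For convex bodies \(L,M\), one has \(|L\oplus M|^{1/2}\ge|L|^{1/2}+|M|^{1/2}\), with equality only if they are homothetic.

\item\label{it:approx} \emph{Smooth approximation}~\cite[Thm.~13.8]{Mag12}. A bounded set \(E\) of finite perimeter is the \(L^1\) limit of smooth open sets \(E^k\), contained in the \(\varepsilon_k\)-neighborhood of \(E\) with \(\varepsilon_k\to0\), such that \(\Per(E^k)\to\Per(E)\). If \(E\) lies in a convex body \(L\), we may take \(E^k\subset L\): shrink \(E^k\) towards an interior point of \(L\) by factors tending to \(1\).
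\end{enumerate}

In terms of the support function \(\sigma_K\), for either sign of \(t\) we have
\[
K_t=\{\,y: y\cdot e\le\sigma_K(e)+t\ \text{ for all unit vectors } e\,\}.
\]
Hence, for \(s,t\ge-r_0\), \(x\ge0\), and \(\lambda\in[0,1]\),
\begin{equation}\label{eq:parallel}
(K_t)_{-x}=K_{t-x},\qquad (1-\lambda)K_s\oplus\lambda K_t\subset K_{(1-\lambda)s+\lambda t}.
\end{equation}
The identity gives \(r_t=(t+r_0)/\psi(t)\). The increasing family \(K_t\) is Hausdorff continuous on \([-r_0,+\infty)\): from the right because \(K_t=\bigcap_{x>t}K_x\), and from the left by letting \(\lambda\to1\) in the inclusion, with \(s<t\).

By~\eqref{eq:parallel} and~\ref{it:BM}, \(\psi\) is therefore a concave increasing homeomorphism of \([-r_0,+\infty)\) onto \([0,+\infty)\). By~\eqref{eq:coarea}, \(|K_t|-|K_s|=\int_s^t\Per(K_x)\,\mathrm dx\), so \(\psi\) is \(\mathrm C^1\) on \((-r_0,+\infty)\), with
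\begin{equation}\label{eq:psi}
\psi'(t)=\frac{\Per(\widetilde K_t)}{2|K|}>0.
\end{equation}

\begin{lemma}[Homothetic parallel bodies]\label{lem:tau}
For \(t>s>-r_0\), the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(t\le\tau_K\);
\item \(\psi\) is affine on \([s,t]\);
\item \(K_s\) and \(K_t\) are homothetic.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) holds, each \(K_x\) with \(s<x<t\) is tangential, hence homothetic to its inner parallel body \(K_s\). Then \(\psi'\) is constant on \((s,t)\) by~\eqref{eq:psi}, which is (ii). Next, (ii) implies (iii) by~\eqref{eq:parallel} and the equality case of~\ref{it:BM}.

If (iii) holds, then \(r_s=r_t\), that is, \(\psi(s)/(s+r_0)=\psi(t)/(t+r_0)\). Being concave and zero at \(-r_0\), the function \(\psi\) is then affine on \([-r_0,t]\). As (ii) implies (iii), the bodies \(K_x\) with \(-r_0<x\le t\) are pairwise homothetic. They are thus all tangential, and (i) follows.
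\end{proof}

\section{Monotonicity of the total profile}\label{sec:mono}

\subsection{The profile and the inner areas}
We bound the profile from below, and then exhibit a set that meets the bound.

\begin{lemma}[Lower bound]\label{lem:lower}
Let \(L\subset\R^2\) be a convex body, \(r>0\), and \(\pi r^2\le v\le|L|\). Then,
\[
J(v;L)\ge\frac{v-|L_{-r}|}{r}+\pi r.
\]
\end{lemma}

\begin{proof}
For \(p\ge0\), let \(f(p)=\int_0^r(p-2\pi x)_+\,\mathrm dx\). This function is continuous and non-decreasing. It is also superadditive, since \((a-c)_++(b-c)_+\le(a+b-c)_+\) for \(a,b,c\ge0\). We first prove~\eqref{eq:intro}, which reads \(|E\setminus L_{-r}|\le f(\Per(E))\).

\smallskip
\underline{\emph{Step (i): Convex sets.}}
Let \(E\subset L\) be a convex body. For \(0<x<\inr(E)\), the inclusion \(E_{-x}\oplus xB\subset E\) gives \(\Per(E_{-x})+2\pi x\le\Per(E)\). Hence \(\Per(E_{-x})\le(\Per(E)-2\pi x)_+\) for all \(x>0\). Since \(E_{-r}\subset L_{-r}\), formula~\eqref{eq:coarea} yields
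\[
|E\setminus L_{-r}|\le|E|-|E_{-r}|\le f(\Per(E)).
\]

\smallskip
\underline{\emph{Step (ii): General sets.}}
Let \(E\subset L\) be a smooth open set. Each of its finitely many components lies in the convex hull \(C_i\subset L\) of its outer boundary curve, and \(\sum_i\Per(C_i)\le\Per(E)\) by~\ref{it:basic}. Thus,
\[
|E\setminus L_{-r}|\le\sum_i|C_i\setminus L_{-r}|\le\sum_i f(\Per(C_i))\le f(\Per(E)).
\]
By~\ref{it:approx}, the inequality extends to every \(E\subset L\) of finite perimeter.

\smallskip
If now \(|E|=v\ge\pi r^2\), then \(\Per(E)\ge2\pi r\) by the isoperimetric inequality. Therefore \(v-|L_{-r}|\le f(\Per(E))=r\Per(E)-\pi r^2\), and we take the infimum over \(E\).
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
Let \(L\subset\R^2\) be a convex body of inradius \(R\), and let \(\pi R^2\le v<|L|\). Then, for some \(r\in(0,R]\),
\[
J(v;L)\le\frac{v-|L_{-r}|}{r}+\pi r.
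\]
\end{lemma}

\begin{proof}
Translate \(L\) so that \(0\in L_{-R}\). The sets
\begin{equation}\label{eq:path}
\begin{aligned}
&\lambda L_{-R}\oplus RB, &&\lambda\text{ going from \(0\) to \(1\), followed by}\\
&L_{-r}\oplus rB, && r\text{ going from \(R\) to \(0\),}
\end{aligned}
\end{equation}
form a continuous path of convex subsets of \(L\) from \(RB\) to \(L\). Since \(|L_{-R}|=0\), each of them has the form \(C\oplus rB\) with \(C\subset L_{-r}\) and \(|C|=|L_{-r}|\). One of them has area \(v\), and its radius \(r\) is positive because \(v<|L|\). Its perimeter is given by~\eqref{eq:steiner}.
\end{proof}

\subsection{Proof of the monotonicity theorem}
It remains to follow the inner areas as \(t\) varies. The three inequalities of the next lemma are known from~\cite{RS22}, \cite{Mat78}, and~\cite{Fto25}, respectively; here they are obtained together.

\begin{lemma}[Comparison of inner areas]\label{lem:inner}
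Let \(t>s>-r_0\) and \(t>\tau_K\). Then \(\Per(\widetilde K_t)<\Per(\widetilde K_s)\), \(r_t>r_s\), and
\[
|(\widetilde K_t)_{-r}|>|(\widetilde K_s)_{-r}|,\qquad\forall\,r\in(0,r_s].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tau}, the concave function \(\psi\) is not affine on \([s,t]\). Hence \(\psi'(t)<\psi'(s)\), which by~\eqref{eq:psi} is the first inequality.

Let \(g=\psi^{-1}\), which is convex and is \(\mathrm C^1\) on \((0,+\infty)\). By~\eqref{eq:parallel} and scaling,
\[
|(\widetilde K_t)_{-r}|=\left(\frac{\psi(t-r\psi(t))}{\psi(t)}\right)^2|K|,
\]
and this decreases strictly from \(|K|\) to \(0\) as \(r\) runs over \([0,r_t]\). It takes the value \(q^2|K|\), for \(q\in[0,1]\), at the depth
\begin{equation}\label{eq:depth}
d_t(q)=\frac{g(\psi(t))-g(q\psi(t))}{\psi(t)}=\int_q^1g'\bigl(z\psi(t)\bigr)\,\mathrm dz.
\end{equation}
By convexity, \(g'(z\psi(t))\ge g'(z\psi(s))\) for \(z\in(0,1]\). At \(z=1\) the two sides are \(1/\psi'(t)>1/\psi'(s)\), so the inequality is strict near \(z=1\). Thus \(d_t(q)>d_s(q)\) for all \(q\in[0,1)\).

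The choice \(q=0\) gives \(r_t>r_s\). Any \(r\in(0,r_s]\) equals \(d_s(q)\) for some \(q\in[0,1)\). Then \(r<d_t(q)\), whence \(|(\widetilde K_t)_{-r}|>q^2|K|=|(\widetilde K_s)_{-r}|\).
\end{proof}

\begin{theorem}[Monotonicity; Fattah--Ftouhi--Saracco]\label{thm:main}
Let \(K\subset\R^2\) be a convex body, \(t>s>-r_0\), and \(v\in[0,|K|]\). Then,
\[
J(v;\widetilde K_t)\le J(v;\widetilde K_s),
\]
with strict inequality if and only if \(t>\tau_K\) and \(v>\pi r_s^2\).
\end{theorem}

\begin{proof}
Write \(L=\widetilde K_s\) and \(M=\widetilde K_t\). If \(t\le\tau_K\), these bodies are translates of each other by Lemma~\ref{lem:tau}, and their profiles agree. Assume \(t>\tau_K\), so that Lemma~\ref{lem:inner} applies. If \(v\le\pi r_s^2\), both bodies contain a disk of area \(v\), and both profiles equal \(2\sqrt{\pi v}\). If \(v=|K|\), which exceeds \(\pi r_s^2\) because \(r_t>r_s\), the claim is \(\Per(M)<\Per(L)\).

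Let then \(\pi r_s^2<v<|K|\). If \(v\ge\pi r_t^2\), let \(r\) be the radius given by Lemma~\ref{lem:upper} for \(M\). Otherwise, let \(r=\sqrt{v/\pi}>r_s\), so that \(M\) contains a disk of radius \(r\) and \(J(v;M)=2\pi r=v/r+\pi r\). Either way, \(\pi r^2\le v\).

\smallskip
\underline{\emph{Case (i): \(r\le r_s\).}}
The radius \(r\) then comes from Lemma~\ref{lem:upper}. By Lemmas~\ref{lem:inner} and~\ref{lem:lower},
\[
J(v;M)\le\frac{v-|M_{-r}|}{r}+\pi r<\frac{v-|L_{-r}|}{r}+\pi r\le J(v;L).
\]

\smallskip
\underline{\emph{Case (ii): \(r>r_s\).}}
The function \(x\mapsto v/x+\pi x\) is strictly decreasing on \((0,\sqrt{v/\pi}\,]\), and \(|L_{-r_s}|=0\). By Lemma~\ref{lem:lower} with radius \(r_s\),
\[
J(v;M)\le\frac vr+\pi r<\frac{v}{r_s}+\pi r_s\le J(v;L).\qedhere
\]
\end{proof}

\section{The evolution law}\label{sec:law}

No minimizer was needed above, but Lemma~\ref{lem:lower} produces enough of them to relate the profiles at two different times.

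\begin{remark}[A family of minimizers]\label{rem:min}
Let \(L\) be a convex body, \(0<r\le\inr(L)\), and let \(C\subset L_{-r}\) be non-empty, compact, and convex, with \(|C|=|L_{-r}|\). The set \(F=C\oplus rB\) lies in \(L\) and has area at least \(\pi r^2\). Comparing~\eqref{eq:steiner} with Lemma~\ref{lem:lower} gives \(\Per(F)=J(|F|;L)\).
\end{remark}

We state the law for the bodies \(K_t\). The version for \(\widetilde K_t\) in~\cite[Thm.~4.6]{FFS26}, forward and backward in time, follows from the scaling \(J(\alpha^2v;\alpha L)=\alpha J(v;L)\). As in~\cite{FFS26}, the proof consists in adding a disk to a minimizer.

\begin{theorem}[Reparametrization; Fattah--Ftouhi--Saracco]
Let \(K\subset\R^2\) be a convex body, \(t>s>-r_0\), and \(u=t-s\). The map
\[
v\longmapsto w=v+uJ(v;K_s)+\pi u^2
\]
is a bijection of \([0,|K_s|]\) onto \([\pi u^2,|K_s\oplus uB|]\), and
\[
J(w;K_t)=J(v;K_s)+2\pi u,\qquad v=w-uJ(w;K_t)+\pi u^2.
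\]
\end{theorem}

\begin{proof}
Take the path~\eqref{eq:path} for \(L=K_s\), and precede it by the disks \(\rho B\), \(0\le\rho\le R\). This gives a continuous path of sets \(F\) from a point to \(K_s\). Each \(F\) minimizes perimeter at its own area in \(K_s\): this is clear for disks and for \(K_s\) itself, and Remark~\ref{rem:min} covers the rest. Likewise, each \(F\oplus uB\) is a minimizer in \(K_t\). Indeed, it is either a disk or a set \(C\oplus(r+u)B\) with \(C\) of full measure in \((K_s)_{-r}=(K_t)_{-(r+u)}\), to which Remark~\ref{rem:min} applies.

For \(v=|F|\), Steiner's formulas now give \(|F\oplus uB|=w\) and the first identity. The second follows by substitution, and shows that the map is injective. By continuity along the path, \(|F|\) and \(|F\oplus uB|\) sweep exactly the two stated intervals.
\end{proof}

\end{document}
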